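\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{esint}

\allowdisplaybreaks
\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Rearrangements and powers of $JN_p$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weak $L^p$ function on a cube has a rearrangement in the John-Nirenberg space $JN_p$. For a nonnegative function $f$, let $S(f)$ be the set of exponents $q$ for which $f^{1/q} \in JN_q$. Takala constructed a function with $S(f) = (p,\infty)$. We determine, for every $f$, exactly which sets occur as $S(g)$ when $g$ is a rearrangement of $f$. For $f(x) = 1/x$ all open and closed rays occur, and in general the only obstruction is that the values of $f$ may lie close to a lacunary set. We also characterize the superposition operators from $JN_q$ to $JN_p$. In particular, if $p<q$, then $f^{1/q} \in JN_q$ implies $f^{1/p} (\log(e+f))^{-\beta} \in JN_p$ if and only if $\beta > 1/p - 1/q$. Finally we describe the distribution functions of the elements of $VJN_p$ and of $JN_p(\R^n)$.
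\end{abstract}

\maketitle

\section{Introduction}

John and Nirenberg introduced the spaces $JN_p$, $1<p<\infty$, together with $BMO$ in \cite{JN}. An integrable function $u$ on a cube $Q_0 \subset \R^n$ belongs to $JN_p(Q_0)$ when
\begin{equation*}
\| u \|_{JN_p(Q_0)}^p := \sup \sum_i |Q_i| \left( \fint_{Q_i} |u - u_{Q_i}| \right)^p < \infty.
\end{equation*}
Here $u_Q = \fint_Q u$ is the mean of $u$ on $Q$, and $(Q_i)$ runs over the countable families of disjoint subcubes of $Q_0$. They proved that $JN_p \subset L^{p,\infty}$, and H\"older's inequality gives $L^p \subset JN_p$.

The first function in $JN_p \setminus L^p$ was found by Dafni, Hyt\"onen, Korte and Yue \cite{DHKY}. They also showed that a monotone $JN_p$ function on an interval is in $L^p$, and that $JN_p$ is incomparable with the Lorentz spaces $L^{p,s}$, $p<s<\infty$. Variants of their function have been used to study the vanishing subspace $VJN_p$ \cite{T} and, recently, a lower oscillation version of $JN_p$ \cite{DGT}.

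Our starting point is the main theorem of Takala \cite{T}. For a measurable function $f \geq 0$ let
\begin{equation*}
S(f) := \{ q \in (1,\infty) : f^{1/q} \in JN_q(Q_0) \}.
\end{equation*}
Takala showed that $S(f)$ is either empty or a \emph{ray}, that is, a subinterval of $(1,\infty)$ of the form $(p,\infty)$ or $[p,\infty)$. For each $p>1$ he constructed a function with $S(f) = (p,\infty)$ \cite[Proposition 2.7 and Theorem 3.1]{T}. This leaves open whether closed rays occur and which distributions are compatible with a given ray. We answer both questions completely.

In Section \ref{sec:hull} we prove that every function in $L^{p,\infty}(Q_0)$ has a rearrangement in $JN_p(Q_0)$. The rearrangement comes from one explicit map of the unit interval, which depends neither on the function nor on $p$. Thus $L^{p,\infty}$ is the rearrangement invariant hull of $JN_p$. The corresponding problem for $BMO$ was solved by Bennett, DeVore and Sharpley \cite{BDS}. There the monotone rearrangement suffices, whereas here it fails for every function outside $L^p$.

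Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. The only nontrivial case is $f \in L^{1,\infty} \setminus L^1$. Let $\Lambda(f)$ be the set of exponents $q$ such that $\dist(f^{1/q},D) \in L^q$ for some lacunary set $D$. We prove that
\begin{equation*}
\{ S(g) : g \text{ is a rearrangement of } f \}
= \{ \varnothing \} \cup \{ \text{rays that contain } \Lambda(f) \}.
\end{equation*}
For $f(x) = 1/x$ on $(0,1)$ the set $\Lambda(f)$ is empty, so every ray is realized by a rearrangement of this one function.

In Section \ref{sec:super} we replace powers by an arbitrary Borel function $\Phi$ and give a necessary and sufficient condition for $u \mapsto \Phi \circ u$ to map $JN_q$ into $JN_p$. For the $BMO$ version of this question see \cite{BLS}. As a consequence we find the exact logarithmic loss in the implication that Takala's example disproves. In Sections \ref{sec:vjn} and \ref{sec:rn} we describe the distributions of functions in $VJN_p(Q_0)$ and in $JN_p(\R^n)$. On the whole space there is a further necessary condition, which strengthens results of \cite{T} and \cite{KT}.

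Two ideas are taken from earlier work. Concentrating a function near a Cantor set with scales $2^{-k^2}$ goes back to \cite{DHKY}, although our set and our estimate are different. Separating exponents by oscillations that are small compared with the height of the function is the idea behind the example in \cite{T}.

All functions are real valued and measurable. Cubes have sides parallel to the axes, and they are called disjoint if their interiors are disjoint. By scaling we take $Q_0 = (0,1)^n$. The letter $c$ denotes a positive constant that may change from line to line.

\section{Preliminaries}

We write $\|u\|_{L^{p,\infty}} = \sup_{t>0} t\, |\{|u|>t\}|^{1/p}$ and
\begin{equation*}
F_p(u,Q) := |Q| \left( \fint_Q |u-u_Q| \right)^p.
\end{equation*}
The quantity $\|\cdot\|_{JN_p}$ is a seminorm and $\|u\|_{JN_p} \leq 2\|u\|_{L^p}$. If $Q_i \subset Q_0$ are disjoint cubes, then the definition gives
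\begin{equation}
\label{eq:superadd}
\sum_i \|u\|_{JN_p(Q_i)}^p \leq \|u\|_{JN_p(Q_0)}^p.
\end{equation}
We also use Kolmogorov's inequality
\begin{equation}
\label{eq:kolm}
\fint_Q |u|^s \leq \frac{p}{p-s} |Q|^{-s/p} \|u\|_{L^{p,\infty}(Q)}^s, \qquad 0<s<p.
\end{equation}

\begin{theorem}[{\cite[Lemma 3]{JN}}]
\label{thm:JN}
Let $1<p<\infty$ and let $Q \subset \R^n$ be a cube. Every $u \in JN_p(Q)$ satisfies $\|u-u_Q\|_{L^{p,\infty}(Q)} \leq c(n,p) \|u\|_{JN_p(Q)}$.
\end{theorem}

\begin{proposition}[{\cite[Theorem 2.1 and Proposition 4.1]{DHKY}}]
\label{prop:known}
Let $1<p<\infty$ and $u \in L^1(0,1)$.
\begin{enumerate}
\item If $u$ is monotone and $u \in JN_p(0,1)$, then $u \in L^p(0,1)$.
\item The function $\tilde u(x) = u(x_1)$ is in $JN_p(Q_0)$ if and only if $u \in JN_p(0,1)$, and $\|\tilde u\|_{JN_p(Q_0)} \leq \|u\|_{JN_p(0,1)}$.
\end{enumerate}
\end{proposition}

Two functions on $Q_0$ or $(0,1)$ are \emph{rearrangements} of each other if their level sets $\{ \,\cdot > t\}$ have equal measure for every $t \in \R$. Every function on $Q_0$ has a nonincreasing rearrangement on $(0,1)$. By Proposition \ref{prop:known} (2), it is enough to carry out our constructions in dimension one.

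We record two elementary inequalities. Let $w$ be integrable on an interval $J$, and suppose that almost everywhere its values on one half of $J$ exceed its values on the other half by at least $d \geq 0$. Then $\int_J |w-w_J|$ is at least the difference of the integrals of $w$ over the two halves, so
\begin{equation}
\label{eq:halves}
F_p(w,J) \geq 2^{-p} |J| d^p.
\end{equation}
Next let $0 \leq b \leq a$, $a>0$ and $1<r \leq q$. Since $(b/a)^{1/q} \geq (b/a)^{1/r}$, we have
\begin{equation}
\label{eq:powers}
\big( a^{1/q} - b^{1/q} \big)^q
\leq a \big( 1 - (b/a)^{1/r} \big)^q
= \big( 1 - (b/a)^{1/r} \big)^{q-r} \big( a^{1/r} - b^{1/r} \big)^r.
\end{equation}
In particular $|a^{1/q}-b^{1/q}|^q$ is a nonincreasing function of $q$.

The following lemma transfers membership from one John-Nirenberg space to another. It rests on the self-improvement used in \cite[Proposition 5.1]{DHKY}.

\begin{lemma}
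\label{lem:compare}
Let $1<p,q<\infty$, $K>0$, $v \in JN_q(Q_0)$ and $0 \leq h \in L^1(Q_0)$. Suppose that
\begin{equation*}
|w(x)-w(y)|^p \leq K |v(x)-v(y)|^q + h(x) + h(y)
\end{equation*}
for all $x,y \in Q_0$. Then $w \in JN_p(Q_0)$, and for every cube $Q \subset Q_0$
\begin{equation}
\label{eq:local}
F_p(w,Q) \leq c(n,p,q) \left( K \|v\|_{JN_q(Q)}^q + \int_Q h \right).
\end{equation}
\end{lemma}

\begin{proof}
We take $p$th roots and integrate. Since $q/p<q$, inequality \eqref{eq:kolm} and Theorem \ref{thm:JN} give
\begin{align*}
\fint_Q \fint_Q |w(x)-w(y)| \,dx\,dy
&\leq c K^{1/p} \fint_Q |v-v_Q|^{q/p} + 2 \fint_Q h^{1/p} \\
&\leq c K^{1/p} |Q|^{-1/p} \|v\|_{JN_q(Q)}^{q/p} + 2 \left( \fint_Q h \right)^{1/p}.
\end{align*}
By Fubini's theorem $w$ is integrable. The left side dominates $\fint_Q |w-w_Q|$, which proves \eqref{eq:local}. Summing over disjoint cubes and using \eqref{eq:superadd} we get $w \in JN_p(Q_0)$.
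\end{proof}

Together with \eqref{eq:powers} this recovers the fact that $S(f)$ is empty or a ray.

\section{A rearrangement that takes weak $L^p$ into $JN_p$}
\label{sec:hull}

By an \emph{interval exchange} we mean a map $T$ defined by cutting $(0,1)$, up to a null set, into countably many disjoint intervals, and translating these so that they are again disjoint and fill $(0,1)$ up to a null set. Then $\phi \circ T$ is a rearrangement of $\phi$. Moreover the preimage of an interval is, up to a null set, a countable union of disjoint intervals.

\begin{theorem}
\label{thm:T}
There is an interval exchange $T$ such that for every $1<p<\infty$ and every monotone $\phi \in L^{p,\infty}(0,1)$
\begin{equation*}
\| \phi \circ T \|_{JN_p(0,1)} \leq c(p) \|\phi\|_{L^{p,\infty}(0,1)}.
\end{equation*}
\end{theorem}

Let $l_k := 2^{-k^2}$ and $E_1 := [0,\frac12)$. Given $E_k$, cut it into half-open dyadic intervals of length $2l_{k+1}$, and let $E_{k+1}$ be the union of their left halves. In other words $E_k$ consists of the points of $[0,1)$ whose binary digits in the places $1,4,\dots,k^2$ are zero. It has measure $2^{-k}$, and it is a union of
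\begin{equation*}
N_k := 2^{-k}/l_k
\end{equation*}
intervals of length $l_k$.

Let $\mu$ be the distribution of a random point of $[0,1]$ whose binary digits are zero in the square places and are independent fair bits elsewhere. This is a probability measure without atoms. Every dyadic interval $I$ of length $2l_{k+1}$ satisfies $|I \cap E_k| = 2^{-k}\mu(I)$. An arbitrary bounded interval $J$ is a union of such dyadic intervals and of at most two shorter pieces. Therefore
\begin{equation}
\label{eq:discrepancy}
|J \cap E_k| \leq \min\big(|J|, 2^{-k}\mu(J)\big) + \min\big(|J|, 4l_{k+1}\big).
\end{equation}

Below $\Var$ denotes the total variation on $\R$.

\begin{lemma}
\label{lem:key}
Let $1<p<\infty$. For $k \geq 1$ let $u_k : \R \to \R$ vanish outside $E_k$, and suppose that
\begin{equation*}
|u_k| \leq 2^{k/p} \quad \text{and} \quad \Var(u_k) \leq N_k 2^{k/p}.
\end{equation*}
Then $u = \sum_k u_k$ satisfies $\sum_{J \in \mathcal{J}} F_p(u,J) \leq c(p)$ for every family $\mathcal{J}$ of disjoint bounded open intervals in $\R$.
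\end{lemma}

\begin{proof}
The series converges in $L^1$, because $\|u_k\|_{L^1} \leq 2^{k/p-k}$. Define
\begin{equation*}
\omega_k(J) := \sup_J u_k - \inf_J u_k \leq 2^{1+k/p}.
\end{equation*}
We claim that
\begin{equation}
\label{eq:osc}
\int_J |u_k - (u_k)_J| \leq 2 \omega_k(J) |J \cap E_k|.
\end{equation}
This is clear if $J \subset E_k$. Otherwise $u_k$ vanishes at some point of $J$. Then $|u_k| \leq \omega_k(J) \chi_{E_k}$ on $J$, and the left side is at most $2\int_J |u_k|$.

We sum \eqref{eq:osc} over $k$, and use \eqref{eq:discrepancy} and the inequality $\min(a,b) \leq a^{1-1/p} b^{1/p}$. With $\rho := \mu(J)/|J|$ we get
\begin{equation*}
F_p(u,J)^{1/p}
\leq 4 |J|^{1/p} \sum_k 2^{k/p} \min(1, 2^{-k}\rho)
+ 2 \sum_k (4l_{k+1})^{1/p} \omega_k(J).
\end{equation*}
The first sum splits at $2^k = \rho$ into two geometric series, and it is at most $c(p)\rho^{1/p}$. Thus the first term is at most $c(p)\mu(J)^{1/p}$, and $\sum_{J \in \mathcal{J}} \mu(J) \leq 1$. For the second term we have
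\begin{equation*}
\sum_{J \in \mathcal{J}} \omega_k(J)^p
\leq \big( 2^{1+k/p} \big)^{p-1} \Var(u_k)
\leq 2^{p-1} 2^k N_k = \frac{2^{p-1}}{l_k}.
\end{equation*}
Since $l_{k+1}/l_k = 2^{-2k-1}$, Minkowski's inequality gives
\begin{equation*}
\bigg( \sum_{J \in \mathcal{J}} F_p(u,J) \bigg)^{1/p}
\leq c(p) + 2 \sum_k \left( 2^{p+1} \frac{l_{k+1}}{l_k} \right)^{1/p}
= c(p) + 4 \sum_k 4^{-k/p}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
For $k \geq 1$ and $x \in \R$ let
\begin{equation*}
\tau_k(x) := 2^{-k-1} + |(E_k \setminus E_{k+1}) \cap (-\infty,x)|.
\end{equation*}
This is a nondecreasing function with values in $[2^{-k-1},2^{-k}]$. It translates the finitely many intervals of $E_k \setminus E_{k+1}$ so that they fill $[2^{-k-1},2^{-k})$. Define $T := \tau_k$ on $E_k \setminus E_{k+1}$, and $T(x) := 1 - T(1-x)$ for almost every $x \in (\frac12,1)$. Then $T$ is an interval exchange.

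Let $\phi$ be monotone with $\|\phi\|_{L^{p,\infty}} \leq 1$. If $0<s \leq \frac12$, then the set $\{|\phi| \geq |\phi(s)|\}$ contains $(0,s)$ or $(s,1)$. Hence $|\phi(s)| \leq s^{-1/p}$. It follows that $\phi_k := \phi \circ \tau_k$ is monotone on $\R$ and $|\phi_k| \leq 2^{(k+1)/p}$. Set $\phi_0 := 0$ and
\begin{equation*}
u_k := (\phi_k - \phi_{k-1}) \chi_{E_k}.
\end{equation*}
On $E_m \setminus E_{m+1}$ the sum $\sum_k u_k$ telescopes to $\phi_m$. So $\sum_k u_k = (\phi \circ T)\chi_{(0,1/2)}$ almost everywhere. Moreover $|u_k| \leq 3 \cdot 2^{k/p}$ and
\begin{equation*}
\Var(u_k) \leq \Var(\phi_k) + \Var(\phi_{k-1}) + 2N_k \sup|\phi_k - \phi_{k-1}| \leq 12 N_k 2^{k/p}.
\end{equation*}
By Lemma \ref{lem:key} the $JN_p$ norm of $(\phi \circ T)\chi_{(0,1/2)}$ is at most $c(p)$. The same argument for $s \mapsto \phi(1-s)$, followed by a reflection, bounds $(\phi \circ T)\chi_{(1/2,1)}$. The triangle inequality completes the proof.
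\end{proof}

\begin{corollary}
\label{cor:hull}
Let $1<p<\infty$. A function $u$ on $Q_0$ has a rearrangement in $JN_p(Q_0)$ if and only if $u \in L^{p,\infty}(Q_0)$. In that case
\begin{equation*}
c^{-1} \|u-u_{Q_0}\|_{L^{p,\infty}} \leq \inf_v \|v\|_{JN_p(Q_0)} \leq c \|u-u_{Q_0}\|_{L^{p,\infty}},
\end{equation*}
where $v$ runs over the rearrangements of $u$ on $Q_0$ and $c = c(n,p)$.
\end{corollary}

\begin{proof}
Necessity and the lower bound follow from Theorem \ref{thm:JN}. For the converse, let $\phi$ be the nonincreasing rearrangement of $u - u_{Q_0}$ and take $v(x) = u_{Q_0} + \phi(T(x_1))$. Theorem \ref{thm:T} and Proposition \ref{prop:known} give the upper bound.
\end{proof}

\section{Rearrangements that separate the exponents}
\label{sec:main}

\begin{definition}
A nonempty set $D \subset (0,\infty)$ is \emph{lacunary} if there is $\lambda>1$ such that $a \geq \lambda b$ whenever $a,b \in D$ and $a>b$. For $f \geq 0$ on $Q_0$ we define
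\begin{equation*}
\Lambda(f) := \{ q \in (1,\infty) : \dist(f^{1/q},D) \in L^q(Q_0) \text{ for some lacunary set } D \}.
\end{equation*}
\end{definition}

Notice that $\Lambda(f)$ depends only on the distribution of $f$.

\begin{theorem}
\label{thm:main}
Let $f$ be a nonnegative function on $Q_0$.
\begin{enumerate}
\item If $f \in L^1$, then $S(g) = (1,\infty)$ for every rearrangement $g$ of $f$.
\item If $f \notin L^{1,\infty}$, then $S(g) = \varnothing$ for every rearrangement $g$ of $f$.
\item Let $f \in L^{1,\infty} \setminus L^1$ and $S \subset (1,\infty)$. There is a rearrangement $g$ of $f$ on $Q_0$ with $S(g) = S$ if and only if $S$ is empty or $S$ is a ray that contains $\Lambda(f)$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) follow from $L^q \subset JN_q \subset L^{q,\infty}$. We already know that a nonempty $S(g)$ is a ray, so the necessity in (3) is a consequence of the next proposition.

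\begin{proposition}
\label{prop:necessary}
If $g \geq 0$ and $S(g) \neq \varnothing$, then $\Lambda(g) \subset S(g)$.
\end{proposition}

\begin{proof}
Let $p \in \Lambda(g)$, and let $D$ and $\lambda$ be as in the definition. Since $S(g)$ is a ray, it contains some $q>p$. The set $D$ is countable, so there is a measurable function $w>0$ such that $w^{1/p}$ takes its values in $D$ and
\begin{equation*}
|g^{1/p} - w^{1/p}| \leq \dist(g^{1/p},D) + 1.
\end{equation*}
Then $g^{1/p} - w^{1/p} \in L^p$. By \eqref{eq:powers} also $g^{1/q} - w^{1/q} \in L^q$, and hence $w^{1/q} \in JN_q$. If $a>b$ are values of $w$, then $a \geq \lambda^p b$, and therefore
\begin{equation*}
\big( a^{1/p} - b^{1/p} \big)^p \leq a \leq \big( 1-\lambda^{-p/q} \big)^{-q} \big( a^{1/q} - b^{1/q} \big)^q.
\end{equation*}
Lemma \ref{lem:compare} with $h=0$ shows that $w^{1/p} \in JN_p$. Thus $g^{1/p} \in JN_p$.
\end{proof}

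For the sufficiency we need to know that a function which is not close to any lacunary set has many pairs of nearly equal but distinct values.

\begin{lemma}
\label{lem:pairs}
Let $1<r<\infty$ and let $u : (0,1) \to [0,\infty)$ be nonincreasing. Suppose that $\dist(u,D) \notin L^r(0,1)$ for every lacunary set $D$. Let $\epsilon, \eta \in (0,1)$. Then there is a finite family $\mathcal{P}$ of pairs $(A,B)$ of open intervals with $|A| = |B|$, such that all of these intervals are disjoint, they lie in $(\eta',\eta)$ for some $\eta'>0$, and
\begin{gather}
\label{eq:near}
0 < (1-\epsilon) u(s) \leq u(t) \leq u(s) \quad \text{for } (A,B) \in \mathcal{P},\ s \in A,\ t \in B, \\
\label{eq:lower}
\sum_{(A,B) \in \mathcal{P}} |A| \inf_{s \in A,\, t \in B} (u(s)-u(t))^r \geq 1, \\
\label{eq:upper}
\sum_{(A,B) \in \mathcal{P}} |A| \sup_{s \in A,\, t \in B} (u(s)-u(t))^r \leq 2.
\end{gather}
\end{lemma}

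\begin{proof}
Let $\lambda := (1-\epsilon)^{-1/2}$. For $i \geq 0$ define
\begin{equation*}
C_i := \{ \lambda^i \leq u < \lambda^{i+1} \}, \qquad W_i := C_i \cup C_{i+1}, \qquad e_i := \min_{y \in \R} \int_{W_i} |u-y|^r.
\end{equation*}
The sets $W_i$ are intervals, possibly empty or degenerate. The hypothesis with $D = \{1\}$ shows that $u$ is unbounded, so each $W_i$ is bounded away from $0$.

First we prove that $\sum_i e_i = \infty$. The convex function $y \mapsto \int_{C_i} |u-y|^r$ has a minimum point $y_i \in [\lambda^i,\lambda^{i+1}]$. By convexity the minimum that defines $e_i$ is attained at some $z_i \in [y_i,y_{i+1}]$. Call the index $i$ \emph{close} if $y_{i+1} < \lambda^{1/2} y_i$. Since $y_{i+2} \geq \lambda y_i$, two consecutive indices cannot both be close. Form a set $D$ from the sequence $(y_i)$ by replacing the two terms $y_i$ and $y_{i+1}$ with $z_i$ for every close $i$. The replacements do not shrink the remaining gaps, so consecutive points of $D$ have ratio at least $\lambda^{1/2}$. Thus $D$ is lacunary.

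If $i$ is close, then $\int_{W_i} \dist(u,D)^r \leq e_i$. If $y_i$ was not replaced, then $\int_{C_i} \dist(u,D)^r \leq \int_{C_i} |u-y_i|^r \leq e_i$. Consequently
\begin{equation*}
\int_{\{u \geq 1\}} \dist(u,D)^r \leq \sum_i e_i.
\end{equation*}
On $\{u<1\}$ the integrand is bounded, so the hypothesis forces $\sum_i e_i = \infty$.

Each $e_i$ is finite, and $W_i \subset (0,\eta)$ as soon as $\lambda^i > u(\eta)$. Hence there is a finite set $\mathcal{I}$ of indices of the same parity such that $W_i \subset (0,\eta)$ and $e_i>0$ for $i \in \mathcal{I}$, and $\sum_{i \in \mathcal{I}} e_i > 1$. These intervals $W_i$ are disjoint. Let $(\alpha_i,\alpha_i+2\delta_i)$ be the interior of $W_i$, and let $m_i := u(\alpha_i+\delta_i)$. By monotonicity
\begin{equation*}
e_i \leq \int_{\alpha_i}^{\alpha_i+\delta_i} \big[ (u(s)-m_i)^r + (m_i-u(s+\delta_i))^r \big] \,ds
\leq \int_{\alpha_i}^{\alpha_i+\delta_i} (u(s)-u(s+\delta_i))^r \,ds.
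\end{equation*}
Let $M>1$ be the sum of the last integrals over $i \in \mathcal{I}$.

Cut each $(\alpha_i,\alpha_i+\delta_i)$ into $N$ equal open intervals $A$, and pair $A$ with $B = A+\delta_i$. Then \eqref{eq:near} holds by the choice of $\lambda$. Denote the sums in \eqref{eq:lower} and \eqref{eq:upper} for this family by $L$ and $U$. As $u$ is bounded and almost everywhere continuous on $W_i$, both $L$ and $U$ tend to $M$ when $N \to \infty$. Fix $N$ such that $L>1$ and $U \leq 2L$. Finally shrink every interval about its center by the factor $1/L$. The infima do not decrease and the suprema do not increase, so \eqref{eq:lower} and \eqref{eq:upper} hold.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:main} (3)]
By Proposition \ref{prop:known} we may assume that $n=1$. Let $\phi$ be the nonincreasing rearrangement of $f$. Since $\phi \notin L^1$, Proposition \ref{prop:known} (1) gives $S(\phi) = \varnothing$. Since $\phi^{1/q}$ is a monotone function in $L^{q,\infty}$ for every $q>1$, Theorem \ref{thm:T} shows that $g_0 := \phi \circ T$ has $S(g_0) = (1,\infty)$.

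It remains to treat a ray $S \supset \Lambda(f)$ with $p := \inf S > 1$. If $S = (p,\infty)$, let $r_k = p$ and $\epsilon_k = 2^{-k}$. If $S = [p,\infty)$, let $r_k \in (1,p)$ increase to $p$ and let $\epsilon_k = 2^{-k/(p-r_k)}$. In both cases $r_k \notin \Lambda(f)$, and
\begin{itemize}
\item if $q \in S$, then $q > r_k$ for all $k$ and $\sum_k \epsilon_k^{q-r_k} < \infty$,
\item if $q \in (1,\infty) \setminus S$, then $q \leq r_k$ for all large $k$.
\end{itemize}
Apply Lemma \ref{lem:pairs} successively with $u = \phi^{1/r_k}$, $r = r_k$ and $\epsilon = \epsilon_k$, each time choosing $\eta$ to the left of all the earlier intervals. We get families $\mathcal{P}_k$ whose intervals are all disjoint.

Let $(A,B) \in \mathcal{P}_k$. Up to null sets, $T^{-1}(A)$ and $T^{-1}(B)$ are countable unions of intervals, and they have the same measure. Thus we can cut them into intervals $J_j$ and $J_j'$ respectively, with $|J_j| = |J_j'|$. For every $j$ we interchange, by translation, the values of $g_0$ on the right half of $J_j$ with its values on the right half of $J_j'$. We do this for all pairs in all the families, and we call the resulting function $g$. All the intervals involved are disjoint, so $g$ is a rearrangement of $f$.

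Let $q \in S$. The pair $(A,B)$ changes $g_0$ on a set of measure $|A|$, where a value in $\phi(A)$ is replaced by a value in $\phi(B)$ or conversely. By \eqref{eq:powers}, \eqref{eq:near} and \eqref{eq:upper},
\begin{equation*}
\int_0^1 \big| g^{1/q} - g_0^{1/q} \big|^q
\leq \sum_k \sum_{(A,B) \in \mathcal{P}_k} |A| \sup_{s \in A,\, t \in B} \big( \phi(s)^{1/q} - \phi(t)^{1/q} \big)^q
\leq 2 \sum_k \epsilon_k^{q-r_k} < \infty.
\end{equation*}
Since $g_0^{1/q} \in JN_q$, we get $g^{1/q} \in JN_q$.

Now let $q \notin S$, and let $k$ be so large that $q \leq r_k$. If $J_j$ comes from $(A,B) \in \mathcal{P}_k$, then $g$ takes values in $\phi(A)$ on the left half of $J_j$ and in $\phi(B)$ on the right half. By \eqref{eq:halves} and \eqref{eq:powers},
\begin{equation*}
F_q(g^{1/q},J_j) \geq 2^{-q} |J_j| \inf_{s \in A,\, t \in B} \big( \phi(s)^{1/r_k} - \phi(t)^{1/r_k} \big)^{r_k}.
\end{equation*}
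By \eqref{eq:lower} the intervals $J_j$ that come from $\mathcal{P}_k$ contribute at least $2^{-q}$ in total. This holds for infinitely many $k$, and the intervals are disjoint. Hence $g^{1/q} \notin JN_q$, and we conclude that $S(g) = S$.
\end{proof}

\begin{corollary}
For every ray $S$, open or closed, there is a rearrangement $g$ of $f(x) = 1/x_1$ on $Q_0$ such that $S(g) = S$.
\end{corollary}

\begin{proof}
Clearly $f \in L^{1,\infty} \setminus L^1$. If $D$ is lacunary with constant $\lambda$, then
\begin{equation*}
\int_{Q_0} \dist(f^{1/q},D)^q = q \int_1^\infty \dist(y,D)^q \, y^{-q-1} \,dy.
\end{equation*}
Each interval $(\lambda^j,\lambda^{j+1})$, $j \geq 0$, contains at most one point of $D$. So half of it is an interval free of $D$, and it contributes at least $c(\lambda,q)>0$ to the integral. Thus $\Lambda(f) = \varnothing$.
\end{proof}

\begin{remark}
The opposite extreme occurs when the nonzero values of $f$ are powers of $2$. Then $\Lambda(f) = (1,\infty)$, and no rearrangement of $f$ distinguishes any two exponents. This explains why the inclined roofs in the example of \cite{T} are needed.
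\end{remark}

\section{Superposition operators}
\label{sec:super}

Let $1<p,q<\infty$ and let $\Phi : \R \to \R$ be a Borel function. For $K,t>0$ we define
\begin{equation*}
\Omega_K(t) := \sup_{|a|,|b| \leq t} \big( |\Phi(a)-\Phi(b)|^p - K|a-b|^q \big) \in [0,\infty].
\end{equation*}

\begin{theorem}
\label{thm:super}
We have $\Phi \circ u \in JN_p(Q_0)$ for every $u \in JN_q(Q_0)$ if and only if there is $K>0$ such that
\begin{equation}
\label{eq:series}
\sum_{k=1}^\infty 2^{-kq} \, \Omega_K(2^k) < \infty.
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eq:series} and let $u \in JN_q(Q_0)$. Let $k(x)$ be the least integer $k \geq 1$ with $|u(x)| \leq 2^k$, and set $h(x) := \Omega_K(2^{k(x)})$. Since $u \in L^{q,\infty}$, the set $\{k(x) = k\}$ has measure at most $c2^{-kq}$, where $c$ depends on $u$. Hence $h \in L^1$. Lemma \ref{lem:compare} applies with $v = u$ and $w = \Phi \circ u$.

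Now assume that the series diverges for every $K$. It is enough to find a counterexample when $n=1$. If there is a bounded sequence $(a_k)$ with $|\Phi(a_k)| \geq 2^k$, then the bounded function that equals $a_k$ on $(2^{-k},2^{-k+1})$ has $\Phi \circ u \notin L^1$. So we may assume that $\Phi$ is locally bounded, and then every term of the series is finite. Choose disjoint finite sets $\mathcal{K}_1, \mathcal{K}_2, \dots$ of positive integers such that
\begin{equation*}
\sum_{k \in \mathcal{K}_i} 2^{-kq} \, \Omega_{2^i}(2^k) \geq 2.
\end{equation*}
For $k \in \mathcal{K}_i$ choose $a_k,b_k \in [-2^k,2^k]$ with
\begin{equation*}
|\Phi(a_k)-\Phi(b_k)|^p - 2^i |a_k-b_k|^q \geq \tfrac12 \Omega_{2^i}(2^k) \geq 0.
\end{equation*}
Then there is $\theta_i \in (0,1]$ such that the numbers $m_k := \theta_i 2^{-kq}$ satisfy
\begin{equation}
\label{eq:blocks}
\sum_{k \in \mathcal{K}_i} m_k |\Phi(a_k)-\Phi(b_k)|^p = 1
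\quad \text{and} \quad
\sum_{k \in \mathcal{K}_i} m_k |a_k-b_k|^q \leq 2^{-i}.
\end{equation}

We have $\sum_k m_k < 1$. Take a function on $(0,1)$ that equals $a_k$ on disjoint sets of measure $m_k$ and vanishes elsewhere, and let $\phi$ be its nonincreasing rearrangement. Since $|a_k| \leq 2^k$ and $m_k \leq 2^{-kq}$, we have $\phi \in L^{q,\infty}$. By Theorem \ref{thm:T}, $u_0 := \phi \circ T$ belongs to $JN_q$. The sets on which $\phi$ is constant are intervals, so there are disjoint intervals $A_k$ with $|A_k| = m_k$ and $\phi = a_k$ on $A_k$.

Write each $T^{-1}(A_k)$, up to a null set, as a union of disjoint intervals $J$. Define $u$ by changing the value of $u_0$ from $a_k$ to $b_k$ on the right half of each of them. The second part of \eqref{eq:blocks} gives $u-u_0 \in L^q$, so $u \in JN_q$. By \eqref{eq:halves} and the first part of \eqref{eq:blocks},
\begin{equation*}
\sum_J F_p(\Phi \circ u,J) \geq 2^{-p} \sum_k m_k |\Phi(a_k)-\Phi(b_k)|^p = \infty. \qedhere
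\end{equation*}
\end{proof}

Let $p<q$. By \cite[Theorem 3.1]{T}, $f^{1/q} \in JN_q$ does not imply $f^{1/p} \in JN_p$. The embedding into $L^{q,\infty}$ alone gives $f^{1/p}(\log(e+f))^{-\beta} \in L^p$ for $\beta>1/p$. The true loss is smaller.

\begin{corollary}
Let $1<p<q<\infty$ and $\beta \in \R$. The implication
\begin{equation*}
f^{1/q} \in JN_q(Q_0) \quad \Longrightarrow \quad \frac{f^{1/p}}{(\log(e+f))^{\beta}} \in JN_p(Q_0)
\end{equation*}
holds for all $f \geq 0$ if and only if $\beta > \frac1p - \frac1q$.
\end{corollary}

\begin{proof}
Let $\Phi(t) := |t|^{q/p} (\log(e+|t|^q))^{-\beta}$. Since $u \in JN_q$ implies $|u| \in JN_q$, the implication says that $\Phi$ maps $JN_q$ into $JN_p$. The function $\Phi$ is continuously differentiable. With $L_k := 2^{k(q/p-1)} k^{-\beta}$ we have $|\Phi'| \leq cL_k$ on $[-2^k,2^k]$, and $\Phi' \geq L_k/c$ on $[2^{k-1},2^k]$ for large $k$. The upper bound gives
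\begin{equation*}
\Omega_1(2^k) \leq \sup_{d \geq 0} \big( (cL_k d)^p - d^q \big) \leq (cL_k)^{\frac{pq}{q-p}} = c' \, 2^{kq} k^{-\frac{\beta pq}{q-p}}.
\end{equation*}
Thus \eqref{eq:series} holds when $\beta > 1/p-1/q$.

If $\beta \leq 1/p-1/q$, take $a = 2^k$ and $b = a - \theta 2^k k^{-1/q}$ with $0<\theta \leq \frac12$. For large $k$ the lower bound gives
\begin{equation*}
2^{-kq} \, \Omega_K(2^k) \geq c^{-p} \theta^p k^{-\beta p - p/q} - K\theta^q k^{-1} \geq \frac{c^{-p}\theta^p - K\theta^q}{k}.
\end{equation*}
For any $K$ the numerator is positive when $\theta$ is small, so the series diverges.
\end{proof}

\section{Rearrangements in $VJN_p$}
\label{sec:vjn}

A function $u \in JN_p(Q_0)$ belongs to $VJN_p(Q_0)$ if the supremum that defines its norm, restricted to cubes of side length at most $a$, tends to zero as $a \to 0$. This is a closed subspace of $JN_p(Q_0)$ that contains $L^p(Q_0)$, see \cite{TYY} and \cite[Section 4]{T}. The function $u(x_1)$ is in $VJN_p(Q_0)$ if and only if $u \in VJN_p(0,1)$ \cite[Proposition 4.6]{T}. One function in $VJN_p \setminus L^p$ was constructed in \cite{T}. We can now list all the possible distributions.

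\begin{theorem}
\label{thm:vjn}
Let $1<p<\infty$. A function $u$ on $Q_0$ has a rearrangement in $VJN_p(Q_0)$ if and only if
\begin{equation}
\label{eq:vanish}
\lim_{t \to \infty} t^p |\{|u|>t\}| = 0.
\end{equation}
\end{theorem}

\begin{proof}
Let $v \in VJN_p(Q_0)$ and $\epsilon>0$. Cut $Q_0$ into finitely many cubes $Q_i$ so small that $\sum_i \|v\|_{JN_p(Q_i)}^p \leq \epsilon$. For $t > 2\max_i |v_{Q_i}|$ Theorem \ref{thm:JN} gives $t^p |\{|v|>t\}| \leq c(n,p)\epsilon$. So \eqref{eq:vanish} is necessary.

Conversely assume \eqref{eq:vanish}, and let $\phi$ be the nonincreasing rearrangement of $u$. Let $\phi^M := \max(-M,\min(\phi,M))$. The function $\phi-\phi^M$ is monotone, so by Theorem \ref{thm:T}
\begin{equation*}
\|\phi \circ T - \phi^M \circ T\|_{JN_p}^p \leq c \|\phi-\phi^M\|_{L^{p,\infty}}^p \leq c \sup_{t>M} t^p |\{|u|>t\}|.
\end{equation*}
This tends to zero as $M \to \infty$. Since $\phi^M \circ T$ is bounded, $\phi \circ T \in VJN_p(0,1)$.
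\end{proof}

Let $S_V(f)$ be the set of $q \in (1,\infty)$ with $f^{1/q} \in VJN_q(Q_0)$. By Theorem \ref{thm:vjn} it is empty unless $t|\{f>t\}| \to 0$ as $t \to \infty$.

\begin{corollary}
Let $f \geq 0$, $f \notin L^1(Q_0)$ and $t|\{f>t\}| \to 0$ as $t \to \infty$. The sets $S_V(g)$, where $g$ is a rearrangement of $f$, are exactly the empty set and the rays that contain $\Lambda(f)$. Each of them is attained by some $g$ with $S_V(g) = S(g)$.
\end{corollary}

\begin{proof}
If $h=0$ and $v \in VJN_q$ in Lemma \ref{lem:compare}, then summing \eqref{eq:local} over small cubes gives $w \in VJN_p$. Hence $S_V(g)$ is empty or a ray, and the proof of Proposition \ref{prop:necessary} works for $S_V(g)$. In the proof of Theorem \ref{thm:main} we now have $g_0^{1/q} \in VJN_q$ for every $q$, by the proof of Theorem \ref{thm:vjn}. For $q \in S$ the function $g^{1/q}$ differs from $g_0^{1/q}$ by an $L^q$ function. So $S \subset S_V(g) \subset S(g) = S$. The empty set is attained by the monotone rearrangement.
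\end{proof}

\section{Rearrangements in $JN_p(\R^n)$}
\label{sec:rn}

The space $JN_p(\R^n)$ consists of the locally integrable functions for which the $JN_p$ norm, taken over all cubes of $\R^n$, is finite. Each such function belongs to $L^{p,\infty}(\R^n)$ after a constant is subtracted \cite[Theorem 5.2]{T}. For $u \in L^{p,\infty}(\R^n)$ we call $v$ a rearrangement of $u$ if $|\{v>t\}| = |\{u>t\}|$ and $|\{v<-t\}| = |\{u<-t\}|$ for every $t>0$. Corollary \ref{cor:hull} does not carry over unchanged.

\begin{theorem}
\label{thm:rn}
Let $1<p<\infty$ and $u \in L^{p,\infty}(\R^n)$. Then $u$ has a rearrangement in $JN_p(\R^n)$ if and only if
\begin{equation}
\label{eq:small}
\lim_{t \to 0} t^p |\{|u|>t\}| = 0.
\end{equation}
\end{theorem}

\begin{proof}
Let $v \in JN_p(\R^n) \cap L^{p,\infty}(\R^n)$ and $\epsilon>0$. Choose finitely many disjoint cubes $Q_i$ with $\sum_i F_p(v,Q_i) \geq \|v\|_{JN_p(\R^n)}^p - \epsilon$, and choose $R$ so that they lie in $[-R,R]^n$. Then $\|v\|_{JN_p(Q)}^p \leq \epsilon$ for every cube $Q$ outside $[-R,R]^n$.

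Each of the $2n$ half-spaces $H = \{\pm x_j > R\}$ is the union of an increasing sequence of such cubes $P_m$, and $v_{P_m} \to 0$ by \eqref{eq:kolm}. For fixed $t>0$ and large $m$, Theorem \ref{thm:JN} gives
\begin{equation*}
|\{x \in P_m : |v|>t\}| \leq |\{x \in P_m : |v-v_{P_m}|>t/2\}| \leq c\epsilon t^{-p}.
\end{equation*}
Letting $m \to \infty$ and summing over the half-spaces we get
\begin{equation*}
t^p|\{|v|>t\}| \leq (2R)^n t^p + 2nc\epsilon.
\end{equation*}
This proves that \eqref{eq:small} is necessary.

For the converse we use the following extension result \cite[Lemma 5.7]{T}. Let $Q$ be a cube with side length $L$, and let $v(x) = w(x_1)$ on $Q$, where $w \in JN_p(I)$ and $I$ is the first side of $Q$. Then the function $\hat v$ that equals $v$ on $Q$ and $v_Q$ elsewhere satisfies
\begin{equation*}
\|\hat v\|_{JN_p(\R^n)} \leq c(n,p) L^{(n-1)/p} \|w\|_{JN_p(I)}.
\end{equation*}

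Suppose first that $\{u \neq 0\}$ has finite positive measure, and let $Q$ be any cube of that measure. By Theorem \ref{thm:T} and scaling, there is a function $v$ of the above form such that $v\chi_Q$ is a rearrangement of $u$ and $L^{(n-1)/p}\|w\|_{JN_p(I)} \leq c\|u\|_{L^{p,\infty}}$. Since $v\chi_Q = \hat v - v_Q + v_Q\chi_Q$, inequality \eqref{eq:kolm} gives
\begin{equation}
\label{eq:piece}
\|v\chi_Q\|_{JN_p(\R^n)} \leq \|\hat v\|_{JN_p(\R^n)} + 2|v_Q| |Q|^{1/p} \leq c(n,p) \|u\|_{L^{p,\infty}}.
\end{equation}

In general, use \eqref{eq:small} to choose $\infty = t_0 > t_1 > t_2 > \cdots$ tending to zero, such that $t^p|\{|u|>t\}| \leq 2^{-i}$ whenever $t \leq t_i$ and $i \geq 1$. The functions $u_i := u\chi_{\{t_{i+1} < |u| \leq t_i\}}$ vanish outside sets of finite measure, and $\|u_i\|_{L^{p,\infty}}^p \leq 2^{-i}$ for $i \geq 1$. Rearrange the nonzero functions $u_i$ as above, in disjoint cubes chosen so that a bounded set meets only finitely many of them. The sum of the resulting functions is a locally integrable rearrangement of $u$. By \eqref{eq:piece} its $JN_p(\R^n)$ norm is at most $c\sum_{i \geq 0} \|u_i\|_{L^{p,\infty}} < \infty$.
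\end{proof}

\begin{remark}
Korte and Takala \cite{KT} proved that $|Q|^{1/p} \fint_Q |v| \to 0$ uniformly as $|Q| \to \infty$ for $v \in JN_p(\R^n) \cap L^{p,\infty}(\R^n)$. From this they deduced that the vanishing subspaces $VJN_p$ and $CJN_p$ coincide. Condition \eqref{eq:small} implies their limit. Indeed $v\chi_{\{|v|>t\}}$ is integrable, while $v\chi_{\{|v| \leq t\}}$ has small weak $L^p$ norm when $t$ is small, and we can apply \eqref{eq:kolm} to it.
\end{remark}

\end{document}
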